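\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\ka}{K\"ahler}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title[Critical almost K\"ahler 4-manifolds]{Local models and integrability of critical almost K\"ahler 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact almost K\"ahler 4-manifold with $J$-invariant Ricci tensor is K\"ahler if $c_1\cdot[\Om]\ge0$, or if it has a non-zero Killing field, or if the anti-invariant part of its star-Ricci form is closed. Under the last condition we also find all local models. This extends the theorems of Apostolov, Armstrong and Dr\u aghici on Gray's third curvature condition, and answers the question of Blair and Ianus whenever $c_1\cdot[\Om]\ge 0$. The same method shows that complete Ricci-flat almost K\"ahler 4-manifolds are K\"ahler.
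\end{abstract}
\maketitle

\section{Introduction}

An \emph{almost \ka\ structure} $(g,J,\Om)$ consists of a Riemannian metric $g$ and an orthogonal almost complex structure $J$ for which $\Om=g(J\cdot,\cdot)$ is closed. It is \emph{strictly} almost \ka\ if $J$ is not integrable. All manifolds below are smooth and connected.

Fix a compact symplectic manifold $(M,\Om)$. Blair and Ianus \cite{BI} showed that a compatible metric is critical for the total scalar curvature, among compatible metrics, exactly when
\begin{equation}\label{crit}
{\rm Ric}(J\cdot,J\cdot)={\rm Ric}(\cdot,\cdot).
\end{equation}
These metrics are also the critical points of the energy $\int_M|\na J|^2d\mu$. We call any almost \ka\ structure satisfying \eqref{crit} \emph{critical}. Blair and Ianus asked whether compact critical structures must be \ka. A positive answer would include Goldberg's conjecture \cite{Go} on Einstein metrics. The answer is negative in dimension six and higher \cite{DM}. In dimension four the question is open; see \cite{AD} for a survey and \cite{ADL} for a recent account.

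Two partial answers in dimension four are the starting point of this paper. Dr\u aghici \cite{Dr}, following Sekigawa's work on the Einstein case \cite{Se}, proved integrability when the scalar curvature $s$ is \emph{everywhere} non-negative. The other answer involves the $J$-anti-invariant part $\rho_*''$ of the star-Ricci form $\rho_*=R(\Om)$. This part vanishes exactly when $\Om$ is an eigenform of the Weyl tensor, and \eqref{crit} together with $\rho_*''=0$ is Gray's third curvature condition. Apostolov, Armstrong and Dr\u aghici \cite{AAD} classified such structures locally, and proved that the compact ones are \ka.

\medskip
We first extend their local classification from $\rho_*''=0$ to $d\rho_*''=0$. Exactly one more family appears. Let $(\Sigma,g_\Sigma,\Om_\Sigma)$ be an oriented Riemannian surface and $h=w+iv$ a non-constant holomorphic function on $\Sigma$ with $w>0$. A structure of \emph{type I} is given on $\Sigma\times\mathbb R^2$ by
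\begin{equation}\label{I}
g=g_\Sigma+w\,dz^2+\frac1w(dt+v\,dz)^2,\qquad \Om=\Om_\Sigma-dz\wedge dt .
\end{equation}
If $A$ is a 1-form on $\Sigma$ with $dA=w\,\Om_\Sigma$, a structure of \emph{type II} is given on $\{z>0\}\subset\Sigma\times\mathbb R^2$ by
\begin{equation}\label{II}
g=zw\,g_\Sigma+\frac wz\,dz^2+\frac zw\Big(dt-\frac vz\,dz+A\Big)^2,\qquad
\Om=zw\,\Om_\Sigma+dz\wedge(dt+A).
\end{equation}
Type I is the family of \cite{AAD}. Type II was discovered by Apostolov, Calderbank and Gauduchon \cite{ACG}, who started from a hamiltonian Killing field and showed that these structures are critical. The following characterization assumes no symmetry.

\begin{theo}\label{thm1}
{\rm (i)} The structures of types I and II are critical and strictly almost \ka, and they satisfy $d\rho_*''=0$. The form $\rho_*''$ vanishes identically for type I, but not for type II.

{\rm (ii)} A critical strictly almost \ka\ 4-manifold with $d\rho_*''=0$ is, near each point of an open dense set, homothetic to a structure of type I or II.
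\end{theo}

Our main result concerns the compact case.

\begin{theo}\label{thm2}
Let $(M,g,J,\Om)$ be a compact almost \ka\ 4-manifold with $J$-invariant Ricci tensor. Each of the following conditions implies that it is \ka:
\begin{enumerate}
\item[(i)] $c_1\cdot[\Om]\ge0$ or, more generally,
\[
16\pi\,c_1\cdot[\Om]+\int_M|\na\Om|^2d\mu\ \ge\ 0;
\]
\item[(ii)] $\rho_*''$ is closed;
\item[(iii)] the isometry group of $g$ is infinite.
\end{enumerate}
\end{theo}

Part (ii) contains the integrability theorem of \cite{AAD}, which is used in its proof. Parts (i) and (iii) dispense with any hypothesis on the Weyl tensor. The inequality in (i) is equivalent to $\int_M(s+\frac34|\na\Om|^2)\,d\mu\ge0$, so it also contains the theorem of \cite{Dr}, with a pointwise condition replaced by an integral one. The condition $c_1\cdot[\Om]\ge0$ does not involve the metric at all. It holds, for example, for any \ka\ form on a del Pezzo surface and for any symplectic form with torsion $c_1$.

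\begin{cor}
On a compact symplectic 4-manifold with $c_1\cdot[\Om]\ge0$, every critical point of the energy is a zero of the energy. In particular, the Kodaira--Thurston manifold, which has $c_1=0$ and $b_1=3$, carries no critical compatible metric.
\end{cor}

For the Kodaira--Thurston manifold, L\^e and Wang \cite{LW} had shown that the infimum of the energy is zero and is not attained. The corollary is special to dimension four: the twistor space of a compact oriented hyperbolic 4-manifold has a critical strictly almost \ka\ structure \cite{DM}, and its first Chern class is zero \cite{ES}.

The method also applies to complete manifolds.

\begin{theo}\label{thm3}
Let $(M,g,J,\Om)$ be a complete critical almost \ka\ 4-manifold whose balls about some point have volume $o(R^6)$ as $R\to\infty$. If $s\ge-c\,|\na\Om|^2$ for a constant $c<\frac34$, then it is \ka. The statement fails for $c=\frac34$, even in finite volume.
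\end{theo}

By Bishop's volume comparison, \emph{every complete Ricci-flat almost \ka\ 4-manifold is therefore \ka}. This was proved by Ghosh \cite{Gh} for maximal volume growth and $L^2$ curvature, and by Nguyen, Ning and Pusey-Nazzaro \cite{NNP} when the manifold contains a line.

We do not settle the question of Blair and Ianus in full, nor Goldberg's conjecture for negative scalar curvature. Theorem \ref{thm2} says that a four-dimensional counterexample must have $c_1\cdot[\Om]<0$, finite isometry group and $d\rho_*''\ne0$.

\medskip
The proofs rest on two divergence identities for the Nijenhuis tensor $N$ (Lemma \ref{lem3}). Identities of this kind go back to \cite{Se,Dr} in integral form, and to Armstrong's local obstructions in pointwise form; see \cite{AA} and \cite[Section 4]{AD}. The main new step is to divide a particular combination of them by $|N|^2$. The terms of indefinite sign then combine into a sum of squares, and the curvature term is no longer weighted by $|N|^2$, so that it integrates to a Chern number (Proposition \ref{key}). The squares can vanish only if $d\rho_*''=0$, which is the origin of the hypothesis in Theorem \ref{thm1}. To control the zeros of $N$ we extend the unique continuation principle of \cite{AAD} to all critical structures (Proposition \ref{ucp}).

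These tools are developed in Section 2. Section 3 describes the examples, and Sections 4, 5 and 6 contain the proofs of the three theorems.

\section{The Nijenhuis tensor of a critical almost K\"ahler 4-manifold}

\subsection{The canonical connection}
Let $\theta^1,\theta^2$ be a local unitary coframe of $(1,0)$-forms, with dual frame $e_1,e_2$. Repeated indices are summed whatever their position, and $\eps_{jk}$ is skew with $\eps_{12}=1$. Put $\Phi=\theta^1\wedge\theta^2$, so that $\Om=i\theta^k\wedge\bar\theta^k$ and $d\mu=\Phi\wedge\bar\Phi$.

The connection $D=\na-\frac12J\na J$ is the only Hermitian connection whose torsion has no $(1,1)$-part, and since $d\Om=0$ its torsion is of type $(0,2)$; see \cite{Ga}. Its skew-Hermitian connection matrix $\pi$ thus satisfies
\begin{equation}\label{str}
d\theta^j=-\pi^j_k\wedge\theta^k+N^j\,\bar\Phi .
\end{equation}
Up to a constant factor, the $N^j$ are the components of the Nijenhuis tensor. We regard $N$ as a section of $T\otimes\det T$, where $T=T^{1,0}M$. Thus $DN^j=dN^j+\pi^j_kN^k+(\tr\pi)N^j$. We put
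\[
u=N^j\bar N^j,\qquad U=\{u>0\}.
\]
From \eqref{str},
\begin{equation}\label{DPhi}
D\Phi:=d\Phi+\tr\pi\wedge\Phi=\eps_{jk}N^j\,\theta^k\wedge\bar\Phi .
\end{equation}

For a section $f$ of an associated bundle we write $Df=f_{,k}\theta^k+f_{,\bar k}\bar\theta^k$ and $f_{,kl}=(f_{,k})_{,l}$. Let $F_{12}$ and $F_{k\bar l}$ be the coefficients of $\Phi$ and $\theta^k\wedge\bar\theta^l$ in the curvature of that bundle. The Ricci identities read
\begin{equation}\label{ricci}
f_{,21}-f_{,12}+\bar N^kf_{,\bar k}=F_{12}f,\qquad f_{,\bar lk}-f_{,k\bar l}=F_{k\bar l}f .
\end{equation}
The Riemannian divergence of a vector field $W=W^je_j$ of type $(1,0)$ is $\dv W=W^j_{,j}$. Indeed, the torsion terms in $d(\iota_Wd\mu)$ have types $(0,4)$ and $(3,1)$, so they vanish.

\subsection{The curvature}
Let $\Theta=d\pi+\pi\wedge\pi$, and let $R^j_{mk\bar l}$ be the coefficient of $\theta^k\wedge\bar\theta^l$ in $\Theta^j_m$. Then $\overline{R^j_{mk\bar l}}=R^m_{jl\bar k}$. Put
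\[
P_{k\bar l}=R^j_{jk\bar l},\qquad H=P_{k\bar k},\qquad P(N)=P_{k\bar l}N^k\bar N^l .
\]
The form $\gamma=i\tr\Theta$ represents $2\pi c_1$, and $\gamma\wedge\Om=H\,d\mu$.

With $a=N^k\bar\theta^k$, the last term of \eqref{str} is $\eps_{jk}\,a\wedge\bar\theta^k$. In the coframe $(\theta,\bar\theta)$, the Levi-Civita connection and its curvature are therefore
\begin{equation}\label{LC}
\begin{pmatrix}\pi&-a\eps\\-\bar a\eps&\bar\pi\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\Theta-(a\wedge\bar a){\rm Id}&-(Da)\eps\\-(\overline{Da})\eps&\bar\Theta-(\bar a\wedge a){\rm Id}\end{pmatrix},
\end{equation}
where $Da=DN^k\wedge\bar\theta^k+u\Phi$. It follows that $|\na\Om|^2=8u$ and $\rho_*=\gamma+2i\,\bar a\wedge a$. The standard identity $2\langle\rho_*,\Om\rangle-s=|\na\Om|^2$ (see \cite[Section 2.3]{AAD}) now gives $H=\frac s2+2u$. We shall use the function
\begin{equation}\label{sigma}
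\sigma=H+u=\tfrac12\big(s+\tfrac34|\na\Om|^2\big).
\end{equation}
If $M$ is compact, then
\begin{equation}\label{intsigma}
8\int_M\sigma\,d\mu=16\pi\,c_1\cdot[\Om]+\int_M|\na\Om|^2d\mu .
\end{equation}

\begin{lemma}\label{lem1}
The structure is critical if and only if
\begin{equation}\label{tw}
N^j_{,k}=\psi\,\delta^j_k
\end{equation}
for a section $\psi$ of $\det T$. In that case
\begin{gather}
\Theta^j_m=R^j_{mk\bar l}\,\theta^k\wedge\bar\theta^l+\delta^j_m(\psi\bar\Phi-\bar\psi\Phi),\qquad
\rho_*''=2i(\psi\bar\Phi-\bar\psi\Phi),\label{Theta}\\
R^j_{mk\bar l}-R^j_{km\bar l}=\eps_{mk}\eps_{nl}N^j\bar N^n,\label{bianchi}\\
R^j_{mj\bar l}N^m=P_{m\bar l}N^m,\qquad R^j_{ml\bar l}N^m\bar N^j=P(N)+u^2.\label{contr}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{LC}, $Da$ is, up to sign, the image of $\bar e_1\wedge\bar e_2$ under the Riemannian curvature operator. The block of this operator from $\Lambda^+$ to $\Lambda^-$ is the trace-free Ricci tensor. Its restriction to the $J$-anti-invariant forms is the $J$-anti-invariant part of ${\rm Ric}$. So \eqref{crit} holds exactly when the anti-self-dual part of $Da$ vanishes, that is, when $(Da)^{1,1}=N^j_{,k}\theta^k\wedge\bar\theta^j$ is a multiple of $\Om$. This is \eqref{tw}.

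Differentiating \eqref{str} and using \eqref{DPhi} gives
\[
\Theta^j_m\wedge\theta^m=\psi\,\theta^j\wedge\bar\Phi+\eps_{nl}N^j\bar N^n\,\bar\theta^l\wedge\Phi .
\]
The $(1,2)$-part determines $\Theta^{0,2}$, hence also $\Theta^{2,0}$. Since $\rho_*''=\gamma''$, we obtain \eqref{Theta}. The $(2,1)$-part is \eqref{bianchi}.

Setting $k=j$ in \eqref{bianchi} and contracting with $N^m$ gives the first formula of \eqref{contr}. For the second, \eqref{bianchi} gives $R^j_{ml\bar l}=R^j_{lm\bar l}+N^j\bar N^m$, while $R^j_{lm\bar l}\bar N^j=\overline{R^l_{jl\bar m}N^j}=P_{m\bar j}\bar N^j$.
\end{proof}

\subsection{Divergence identities}
In the rest of this section the structure is critical. Put $B^j_k=N^j_{,\bar k}$, and define three smooth vector fields of type $(1,0)$ on $M$ by
\[
X^j=B^j_k\bar N^k,\qquad Y^j=\bar\psi N^j,\qquad G^k=u_{,\bar k}=B^j_k\bar N^j+Y^k .
\]

\begin{lemma}\label{lem2}
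We have
\begin{gather}
\psi_{,k}=\eps_{jk}(X+3Y)^j,\label{dpsi}\\
B^j_{l,k}=\psi_{,\bar l}\,\delta^j_k+R^j_{mk\bar l}N^m+P_{k\bar l}N^j.\label{dB}
\end{gather}
Moreover, $d\rho_*''=0$ if and only if $X+2Y=0$.
\end{lemma}

\begin{proof}
The curvature of $T\otimes\det T$ is $\Theta+\tr\Theta$, so $F_{12}=-3\bar\psi$ by \eqref{Theta}. Applied to $N$, the first identity in \eqref{ricci} becomes
\[
\psi_{,1}\delta^j_2-\psi_{,2}\delta^j_1+X^j=-3Y^j,
\]
which is \eqref{dpsi}. The second identity is \eqref{dB}. Finally, by \eqref{DPhi} and \eqref{dpsi}, the $(1,2)$-part of $d(\psi\bar\Phi-\bar\psi\Phi)$ is $\eps_{jk}(X+2Y)^j\theta^k\wedge\bar\Phi$.
\end{proof}

\begin{lemma}\label{lem3}
The vector fields $Z=X+4Y$ and $V=G-X-3Y$ satisfy
\begin{equation}\label{divs}
\re\dv Z=0,\qquad \re\dv V=u\sigma+B^j_k\overline{B^j_k}-\tfrac12B^j_k\overline{B^k_j}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta=\bar N^k\psi_{,\bar k}$. By \eqref{tw}, $\dv Y=\bar\zeta+2|\psi|^2$. The first Ricci identity for $\psi$ is $\psi_{,21}-\psi_{,12}+\zeta=-2|\psi|^2$. By \eqref{dpsi} it says
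\[
\dv(X+3Y)+\overline{\dv Y}=0,
\]
and the real part of this is the first assertion. Next, \eqref{dB} and \eqref{contr} give
\begin{align*}
\dv X&=2\zeta+2P(N)+B^j_k\overline{B^k_j},\\
\dv(G-Y)&=\zeta+P(N)+u^2+uH+B^j_k\overline{B^j_k}.
\end{align*}
The second assertion follows, because $V=(G-Y)-\frac12X-\frac12Z$.
\end{proof}

On $U$, call a unitary frame \emph{adapted} if $N^2=0$ and $N^1=r:=\sqrt u$. In an adapted frame we write
\[
p=B^1_1,\qquad q=B^1_2,\qquad x=B^2_1,\qquad y=B^2_2 .
\]
Our vector fields then have components
\begin{equation}\label{comp}
\begin{gathered}
X=r(p,\,x),\qquad Y=r(\bar\psi,\,0),\qquad G=r(p+\bar\psi,\,q),\\
Z=r(p+4\bar\psi,\,x),\qquad V=r(-2\bar\psi,\,q-x).
\end{gathered}
\end{equation}
Define
\[
Q=\tfrac12|p+2\bar\psi|^2+|x|^2+\tfrac12|y|^2,\qquad
S=\tfrac23|p+\bar\psi|^2+|q|^2-\tfrac13\re(q\bar x).
\]
These functions on $U$ do not depend on the adapted frame, as the next proof shows.

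\begin{prop}\label{key}
On $U$ we have
\begin{equation}\label{keyid}
\re\dv\Big(\frac Vu\Big)=\sigma+\frac Qu .
\end{equation}
More generally, if $\phi$ and $\chi$ are real functions of $u$ with $u\chi'=\frac23\phi'$, then
\begin{equation}\label{weighted}
\re\dv\Big(\frac\phi u\,V+\chi Z\Big)=\phi\,\sigma+\frac\phi u\,Q+\phi'S .
\end{equation}
\end{prop}

\begin{proof}
For a field $W$ of type $(1,0)$ we have $W(u)=W^k\overline{G^k}$. So \eqref{divs} and \eqref{comp} give
\begin{align*}
\re\dv V&=u\sigma+\tfrac12|p|^2+\tfrac12|y|^2+|q|^2+|x|^2-\re(q\bar x),\\
u^{-1}\re V(u)&=-2\re(p\psi)-2|\psi|^2+|q|^2-\re(q\bar x).
\end{align*}
The difference of these two lines is $u\sigma+Q$, which proves \eqref{keyid}. Also
\[
V+\tfrac23Z=r\big(\tfrac23(p+\bar\psi),\ q-\tfrac13x\big),
\]
so that $\re\,(V+\frac23Z)(u)=uS$. Together with \eqref{keyid} and $\re\dv Z=0$, this gives \eqref{weighted}.
\end{proof}

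\subsection{Unique continuation}
We use Aronszajn's theorem \cite{Ar} in the following form. If a smooth vector-valued function $f$ on a connected Riemannian manifold satisfies locally $|\Delta f|\le C(|f|+|df|)$ and vanishes to infinite order at one point, then $f\equiv0$. The next statement was proved in \cite{AAD} under additional curvature conditions.

\begin{prop}\label{ucp}
On a critical strictly almost \ka\ 4-manifold, $N$ vanishes to infinite order at no point. In particular, $M\setminus U$ has measure zero.
\end{prop}

\begin{proof}
In a local frame put $f=(N^1,N^2,\psi)$. By \eqref{tw} and \eqref{dpsi}, each $e_k(f)$ is a linear combination of the components of $f$ and $\bar f$ with smooth coefficients. The operator $\sum_k\bar e_ke_k$ differs from a constant multiple of $\Delta$ by a first order operator. Hence $|\Delta f|\le C(|f|+|df|)$ locally.

If $N$ vanishes to infinite order at a point, then so does $\psi$, by \eqref{tw}. Aronszajn's theorem then gives $N\equiv0$, contrary to the hypothesis. At a zero of finite order, some partial derivative of a real component of $N$ vanishes and has non-zero differential. So the zeros lie in countably many hypersurfaces.
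\end{proof}

\section{The examples}

For type I we quote the results of Apostolov, Armstrong and Dr\u aghici.

\begin{theoA}[{\cite[Theorems 1 and 2]{AAD}}]
The structures \eqref{I} are critical and strictly almost \ka, with $\rho_*''=0$. Any critical strictly almost \ka\ 4-manifold with $\rho_*''=0$ is, near each point of an open dense set, homothetic to one of them. A compact critical almost \ka\ 4-manifold with $\rho_*''=0$ is \ka.
\end{theoA}

\begin{rem}\label{sharp}
In \eqref{I}, take for $\Sigma$ the half-plane $\{w>0\}$ with $g_\Sigma=|dh|^2/w^2$. The resulting homogeneous structure is invariant under $SL_2(\mathbb R)\ltimes\mathbb R^2$. It has the unitary coframe
\[
\theta^1=\frac{dt+i\bar h\,dz}{\sqrt{2w}},\qquad \theta^2=\frac{dh}{\sqrt2\,w},
\]
for which $N^1=1/\sqrt2$ and $N^2=0$. Thus $|\na\Om|^2=4$. If $\mathsf G$ is the unimodular matrix of the fibre metric, then $s=s_\Sigma-\frac14\tr_{g_\Sigma}\tr(\mathsf G^{-1}d\mathsf G)^2=-3$. Hence $s=-\frac34|\na\Om|^2$. For a torsion-free subgroup $\Gamma$ of finite index in $SL_2(\mathbb Z)$, the quotient by $\Gamma\ltimes\mathbb Z^2$ is complete and has finite volume.
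\end{rem}

Type II can be recognized from its structure equations.

\begin{lemma}\label{lem4}
Let $\theta^1,\theta^2$ be a unitary coframe of an almost Hermitian 4-manifold, and let $r,\psi$ be positive functions. Put
\begin{equation}\label{ab}
\alpha=\frac\psi r\,\theta^1,\qquad\beta=r\,\theta^2,\qquad\tau=\frac{\psi^2}{r^4}.
\end{equation}
Suppose that
\begin{equation}\label{sys}
\begin{gathered}
d\beta=\bar\beta\wedge\beta,\qquad
d\alpha=\beta\wedge\alpha+\bar\alpha\wedge\bar\beta+\tau\,\bar\beta\wedge\beta,\\
2\,d\log(\psi/r)=\beta+\bar\beta-\alpha-\bar\alpha .
\end{gathered}
\end{equation}
Then the structure is locally of type II. Conversely, a structure of type II admits such data on the set $\{dh\ne0\}$, and $2\,d\log r\equiv-\alpha-\bar\alpha$ modulo $\beta,\bar\beta$.
\end{lemma}

\begin{proof}
The form $\beta+\bar\beta$ is closed, so locally it equals $-dw/w$ with $w>0$. Since $d(\beta-\bar\beta)=(\beta+\bar\beta)\wedge(\beta-\bar\beta)$, the form $w(\beta-\bar\beta)$ is closed; write it as $-i\,dv$. Define $z>0$ by $2zw=r^2/\psi^2$. The last equation of \eqref{sys} gives $dz/z=\alpha+\bar\alpha$. So, with $h=w+iv$ and a real 1-form $\vartheta$,
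\begin{equation}\label{coframe}
\beta=-\frac{dh}{2w},\qquad\alpha=\frac12\Big(\frac{dz}z+\frac{i\vartheta}w\Big).
\end{equation}
The equation for $d\alpha$ can be written
\[
d(\alpha-\bar\alpha)=(\beta+\bar\beta)\wedge(\alpha-\bar\alpha)+(\beta-\bar\beta)\wedge(\alpha+\bar\alpha)+2\tau\,\bar\beta\wedge\beta .
\]
In terms of \eqref{coframe} it becomes
\[
d\Big(\vartheta+\frac vz\,dz\Big)=w\,\Om_\Sigma,\qquad\text{where }\ \Om_\Sigma=\frac{\tau}{w^2}\,dw\wedge dv .
\]
The right-hand side is then closed, so $\tau$ is a function of $(w,v)$. Put $g_\Sigma=\tau|dh|^2/w^2$ and choose $A$ with $dA=w\Om_\Sigma$. Then $\vartheta=dt-\frac vz\,dz+A$ for some function $t$. Finally,
\[
g=4zw\big(|\alpha|^2+\tau|\beta|^2\big),\qquad\Om=2zw\,i\big(\alpha\wedge\bar\alpha+\tau\,\beta\wedge\bar\beta\big),
\]
which is \eqref{II}.

Conversely, given \eqref{II}, define $\tau$ by $g_\Sigma=\tau|dh|^2/w^2$. Put $r^2=1/(2zw\tau)$ and $\psi^2=r^2/(2zw)$, and define $\alpha,\beta$ by \eqref{coframe} with $\vartheta=dt-\frac vz\,dz+A$. The same computation gives \eqref{sys}. The last assertion holds because $w\tau$ is a function on $\Sigma$.
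\end{proof}

\section{Proof of Theorem \ref{thm1}}

We begin with part (ii). The form $\rho_*''$ is closed and self-dual, hence harmonic. By Aronszajn's theorem it is either identically zero or non-zero on an open dense set. In the first case Theorem A applies. In the second case, Proposition \ref{ucp} allows us to work on the open dense set where both $N$ and $\psi$ are non-zero. We shall establish \eqref{sys} there.

\medskip\noindent\emph{Step 1: a canonical frame.}
Rotating $e_1,e_2$ through angles $\varphi_1,\varphi_2$ multiplies $N^1$ by $e^{-i(2\varphi_1+\varphi_2)}$ and $\psi$ by $e^{-i(\varphi_1+\varphi_2)}$. So there is a unique adapted frame in which $\psi>0$. Write $\pi_1=\pi^1_1$, $\pi_2=\pi^2_2$ and $\varpi=\pi^2_1$, and define $\alpha,\beta,\tau$ by \eqref{ab}.

By Lemma \ref{lem2} we have $X+2Y=0$, that is, $p=-2\psi$ and $x=0$. The formulas for $DN^1$ and $DN^2$ become
\begin{equation}\label{a}
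d\log r+2\pi_1+\pi_2=\alpha-2\bar\alpha+\ell\bar\beta,\qquad r\varpi=\psi\,\theta^2+y\,\bar\theta^2,
\end{equation}
with $\ell=q/r^2$. By \eqref{dpsi}, $\psi_{,1}=0$ and $\psi_{,2}=r\psi$.

We claim that $r\psi_{,\bar1}=-2\psi^2$. Since $Z=2Y$, Lemma \ref{lem3} gives $\re\dv Y=0$, which says $r\re\psi_{,\bar1}=-2\psi^2$. It remains to see that $\psi_{,\bar 1}$ is real. As $x=0$, we have $DB^2_1=p\varpi-y\bar\varpi$, so $B^2_{1,2}=-(2\psi^2+|y|^2)/r$ is real. On the other hand, \eqref{dB} gives $B^2_{1,2}=\psi_{,\bar1}+rR^2_{12\bar1}$. By \eqref{bianchi}, $R^2_{12\bar1}=R^2_{21\bar1}$, which is real. The claim follows.

Consequently $d\log\psi+\pi_1+\pi_2\equiv\beta-2\bar\alpha$ modulo $\bar\beta$. Subtracting the first equation of \eqref{a}, we get
\begin{equation}\label{c}
d\log(\psi/r)-\pi_1=\beta-\alpha+L\bar\beta
\end{equation}
for some complex function $L$.

\medskip\noindent\emph{Step 2: the structure equations.}
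The forms $\pi_1,\pi_2$ are imaginary. So the conjugate of the first equation of \eqref{a}, together with the imaginary part of \eqref{c}, gives
\[
d\log r-\pi_2\equiv-\alpha+(1-L)\bar\beta\pmod\beta .
\]
Given \eqref{a} and \eqref{c}, the equations \eqref{str} with $N^1=r$ and $N^2=0$ are therefore equivalent to
\begin{equation}\label{d}
\begin{aligned}
d\alpha&=(\beta+L\bar\beta)\wedge\alpha+\bar\alpha\wedge\bar\beta+\tau\,\bar\beta\wedge\beta,\\
d\beta&=(1-L)\,\bar\beta\wedge\beta+\frac y\psi\,\alpha\wedge\bar\beta .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: $y=L=0$.}
Write $d\beta=\bar\beta\wedge\eta$, where $\eta=(1-L)\beta-(y/\psi)\alpha$. Then
\[
0=d(d\beta)\wedge\bar\beta=\beta\wedge\bar\eta\wedge\eta\wedge\bar\beta=\frac{|y|^2}{\psi^2}\,\beta\wedge\bar\alpha\wedge\alpha\wedge\bar\beta,
\]
so $y=0$. Now $d(d\beta)=0$ says that $dL\equiv0$ modulo $\beta,\bar\beta$. The real part of \eqref{c} is
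\[
2\,d\log(\psi/r)=-\alpha-\bar\alpha+(1+\bar L)\beta+(1+L)\bar\beta .
\]
Differentiating it shows that $d(\alpha+\bar\alpha)$ is a multiple of $\beta\wedge\bar\beta$. But \eqref{d} gives
\[
d(\alpha+\bar\alpha)=L\,\bar\beta\wedge\alpha+\bar L\,\beta\wedge\bar\alpha .
\]
Hence $L=0$. Thus \eqref{sys} holds, and Lemma \ref{lem4} completes the proof of (ii).

\medskip
For part (i), only type II remains. The form $\Om=d\big(z(dt+A)\big)$ is closed. On $\{dh\ne0\}$ take the data provided by Lemma \ref{lem4}. Put $y=L=0$. Then the real parts of \eqref{c} and of the first equation of \eqref{a} hold for a suitable $\ell$. So \eqref{a} and \eqref{c} define imaginary forms $\pi_1,\pi_2$ and a form $\varpi$.

By Step 2, the resulting skew-Hermitian matrix satisfies \eqref{str} with $N^1=r$ and $N^2=0$. It is therefore the matrix of $D$. Now \eqref{a} says that \eqref{tw} holds with $\psi>0$, that $p=-2\psi$, and that $x=0$. By Lemmas \ref{lem1} and \ref{lem2}, the structure is critical and $\rho_*''$ is closed and non-zero on $\{dh\neq0\}$. This set is dense, so \eqref{crit} and $d\rho_*''=0$ hold everywhere. \qed

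\section{Proof of Theorem \ref{thm2}}

Throughout this section $M$ is compact, critical and strictly almost \ka. By Theorem A, $\psi$ is not identically zero. We show that each of the three conditions leads to a contradiction.

\subsection{Condition (ii)}
If $d\rho_*''=0$, then $Z=2Y$ by Lemma \ref{lem2}, and $p=-2\bar\psi$ on $U$. By \eqref{divs} and \eqref{comp},
\[
\re\dv(uY)=\re Y(u)=-u|\psi|^2 .
\]
Integrating over $M$ shows that $\psi=0$ on $U$. Since $U$ is dense, $\psi\equiv0$, a contradiction.

\subsection{Condition (i)}
For $\varepsilon>0$ put $\phi_\varepsilon=u^2/(u+\varepsilon)^2$. Both $\phi_\varepsilon/u$ and $\phi_\varepsilon'/u$ are smooth for $u\ge0$. So the vector field in \eqref{weighted} is smooth on all of $M$, and its divergence has integral zero. Moreover,
\[
0\le\phi_\varepsilon'\le\frac{2\phi_\varepsilon}u,\qquad S\ge-\frac1{36}|x|^2\ge-\frac1{36}Q .
\]
Since $M\setminus U$ has measure zero, \eqref{weighted} gives
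\[
\int_U\phi_\varepsilon\Big(\sigma+\frac{17}{18}\,\frac Qu\Big)d\mu\le0 .
\]
As $\varepsilon\to0$, the function $\phi_\varepsilon$ increases to $1$ on $U$. By dominated and monotone convergence,
\begin{equation}\label{ineq}
\int_M\sigma\,d\mu+\frac{17}{18}\int_U\frac Qu\,d\mu\le0 .
\end{equation}
In view of \eqref{intsigma}, condition (i) says that $\int_M\sigma\,d\mu\ge0$. Then \eqref{ineq} forces $Q=0$ on $U$. By \eqref{comp} this gives $X+2Y=0$, so $d\rho_*''=0$. That case has just been excluded.

\begin{rem}
When $c_1\cdot[\Om]\ge0$, Theorem A is not needed: \eqref{ineq} and \eqref{intsigma} give $\int_M|\na\Om|^2d\mu\le-16\pi\,c_1\cdot[\Om]\le0$ directly.
\end{rem}

\subsection{Condition (iii)}
The isometry group is a compact Lie group. If it is infinite, there is a non-zero Killing field $\xi$. The flow of $\xi$ acts trivially on cohomology, so it preserves the harmonic form $\Om$, and hence also $J$. We use the following local identity.

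\begin{lemma}\label{lem5}
Let $\xi$ be a Killing field preserving $J$ on a critical almost \ka\ 4-manifold, and let $K=K^je_j$ be its $(1,0)$-part. Put $b=N^j\bar K^j$ and $c=\eps_{jk}N^jK^k$. Then $b(\bar\psi K+\bar cN)$ is a globally defined vector field, and
\begin{equation}\label{kill}
\dv\big(b\,(\bar\psi K+\bar c\,N)\big)=|\psi|^2K^j\bar K^j+u|c|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $b$ and $c$ are sections of $\det T$ and $(\det T)^2$. By Cartan's formula and \eqref{str},
\[
\mathcal L_\xi\theta^j=DK^j-\pi^j_k(\xi)\,\theta^k+N^j\eps_{lk}\bar K^l\,\bar\theta^k .
\]
Since $\xi$ preserves $J$ and $g$, it follows that
\begin{equation}\label{dK}
K^j_{,\bar k}=N^j\eps_{kl}\bar K^l,
\end{equation}
and that $\lambda=K^j_{,j}$ is imaginary. We also get $\mathcal L_\xi\bar\Phi=(\tr\pi(\xi)-\lambda)\bar\Phi$. The form $\psi\bar\Phi$ is invariant under $\xi$, so
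\begin{equation}\label{inv}
K^k\psi_{,k}+\bar K^k\psi_{,\bar k}=\lambda\psi .
\end{equation}

From \eqref{tw} and \eqref{dK} we obtain $b_{,k}=\psi\bar K^k+u\,\eps_{kl}K^l$. Hence
\[
K^kb_{,k}=\psi K^j\bar K^j,\qquad N^kb_{,k}=\psi b+uc .
\]
By \eqref{dK}, $\eps_{jk}N^jK^k_{,\bar m}=0$, so \eqref{dpsi} gives
\[
\kappa:=K^k\psi_{,k}=\bar N^mc_{,\bar m}+3\bar\psi c .
\]
Using \eqref{inv} and $\bar\lambda=-\lambda$ in the first line below, and $N^j_{,j}=2\psi$ in the second, we find
\begin{align*}
\dv(b\bar\psi K)&=|\psi|^2K^j\bar K^j+b(-\lambda\bar\psi-\bar\kappa)+b\bar\psi\lambda=|\psi|^2K^j\bar K^j-b\bar\kappa,\\
\dv(b\bar cN)&=\bar c(\psi b+uc)+b\,\overline{\bar N^mc_{,\bar m}}+2\psi b\bar c=u|c|^2+b\bar\kappa .
\end{align*}
The sum of these is \eqref{kill}.
\end{proof}

Integrating \eqref{kill} over $M$ shows that $\psi=0$ wherever $\xi\ne0$. The zero set of a non-zero Killing field has empty interior, so $\psi\equiv0$. This contradiction completes the proof of Theorem \ref{thm2}. \qed

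\section{Proof of Theorem \ref{thm3}}

By \eqref{sigma}, the hypothesis gives $\sigma\ge\delta u$ with $\delta=3-4c>0$. Apply \eqref{weighted} with $\phi=u^2$ and $\chi=\frac43u$. The smooth vector field $F=u(V+\frac43Z)$ then satisfies
\[
\re\dv F=u^2\sigma+u(Q+2S)\quad\text{on }U,
\]
and $\dv F=0$ on $M\setminus U$. The quadratic form
\[
Q+2S=\tfrac12|p+2\bar\psi|^2+\tfrac43|p+\bar\psi|^2+\tfrac12|y|^2+|x|^2+2|q|^2-\tfrac23\re(q\bar x)
\]
is positive definite in $(\psi,p,q,x,y)$. Put $E=|\psi|^2+B^j_k\overline{B^j_k}$. There are then universal constants $c_0,C_0>0$ such that, on all of $M$,
\[
\re\dv F\ge\delta u^3+c_0\,uE,\qquad|F|\le C_0\,u^{3/2}E^{1/2}.
\]

Let $f$ be a Lipschitz cut-off function equal to $1$ on the ball $\mathbb B_R$ and to $0$ outside $\mathbb B_{2R}$, with $0\le f\le 1$ and $|df|\le1/R$. It has compact support because $g$ is complete. Integration by parts and Young's inequality give
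\begin{align*}
\int_Mf^6(\delta u^3+c_0uE)\,d\mu&\le6C_0\int_Mf^5|df|\,u^{3/2}E^{1/2}\,d\mu\\
&\le c_0\int_Mf^6uE\,d\mu+C_1\int_Mf^4u^2|df|^2\,d\mu .
\end{align*}
By H\"older's inequality, the last integral is at most
\[
\Big(\int_M f^6u^3\,d\mu\Big)^{2/3}\Big(\int_M|df|^6\,d\mu\Big)^{1/3}.
\]
Therefore
\[
\int_{\mathbb B_R}u^3\,d\mu\le\Big(\frac{C_1}\delta\Big)^3\,\frac{{\rm vol}(\mathbb B_{2R})}{R^6}.
\]
The right-hand side tends to $0$ as $R\to\infty$. So $u\equiv0$, and the structure is \ka. The finite-volume quotients in Remark \ref{sharp} show that the statement fails for $c=\frac34$. \qed

\end{document}
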